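\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,bm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\cE}{\mathcal E}
\newcommand{\cR}{\mathcal R}
\newcommand{\cX}{\mathcal X}
\newcommand{\fD}{\mathfrak D}
\newcommand{\fd}{\mathfrak d}
\newcommand{\bC}{\mathbf C}
\newcommand{\sC}{\mathsf C}
\newcommand{\slow}{\mathrm{sl}}
\newcommand{\fast}{\mathrm{fa}}
\newcommand{\eff}{\mathrm{eff}}
\newcommand{\Msl}{\mathscr M_{\slow}}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\one}{\mathbf 1}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\gap}{gap}
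\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator*{\avg}{avg}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}
\title{EDP-convergence and the fast-reaction limit for\\ nonlinear reaction-diffusion systems with detailed balance}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study mass-action reaction-diffusion systems with detailed balance, unequal diffusion coefficients, and slow and fast reactions. The number of species, the reaction orders, and the space dimension are arbitrary. If the fast equilibria are unique in their classes, we prove that renormalized solutions with finite entropy converge, along subsequences and globally in time, to a solution of the reduced cross-diffusion system. Without any condition on the equilibria, they converge as long as the reduced system has a positive classical solution.

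On a cube we also prove EDP-convergence with tilting of the cosh-type gradient structures, for fast reactions of any order and slow reactions of limited growth. The main step is the construction of recovery sequences. The effective mobility is degenerate and in general not comparable to a concave one, so convexity arguments are not available. They are replaced by a square-function estimate and a construction with thin transition layers.
\end{abstract}

\section{Introduction}

When some chemical reactions are much faster than transport, it is standard practice to assume that they are in equilibrium at every point. We consider this reduction for mass-action systems
\begin{equation}\label{eq:RDS}
\partial_tc=\diag(\delta)\Delta c+\bm R_\slow(c)+\frac1\eps\bm R_\fast(c)\quad\text{in }\Omega_T=(0,T)\times\Omega
\end{equation}
with no-flux boundary conditions. Here $\Omega\subset\R^d$, $c\in\bC=[0,\infty)^n$, and $\delta_i>0$. We assume detailed balance. Let $\Gamma$ be the fast stoichiometric subspace, let $Q$ be a surjective matrix with kernel $\Gamma$, and let $\Psi(q)$ minimize the relative entropy on $\{c\in\bC: Qc=q\}$. The expected limit $\eps\to0$ has two equivalent forms:
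\begin{align}
\text{constrained:}\quad&\partial_tc=\diag(\delta)\Delta c+\bm R_\slow(c)+\lambda,\qquad\lambda\in\Gamma,\quad c=\Psi(Qc),\label{eq:constr}\\
\text{reduced:}\quad&\partial_tq=\Delta\big(Q\diag(\delta)\Psi(q)\big)+Q\bm R_\slow(\Psi(q)).\label{eq:red}
\end{align}
For unequal $\delta_i$, equation \eqref{eq:red} is a cross-diffusion system.

Without diffusion the limit was justified in \cite{Bot03,DLZ18}. Mielke, Peletier, and Stephan \cite{MPS21} proved the stronger statement that the gradient structures converge in the sense of the energy-dissipation principle (EDP). They assume the \emph{unique fast-equilibrium condition} (UFEC), which says that the points $\Psi(q)$ are the only fast equilibria, and a monotonicity property of $\Psi$. With diffusion, the large-data results known to us concern particular networks. Two species are treated in \cite{BoH03}. The fast reaction $X_1+X_2\rightleftharpoons X_3$ and variants of it are treated by Bothe, Pierre, and Rolland \cite{BPR12} and in \cite{DDJ20}; see \cite{HTT26} for recent references. EDP-convergence was proved by Stephan \cite{Ste21} for \emph{linear} reactions. For nonlinear reactions of limited growth, Heinze, Mielke, and Stephan \cite{HMS25} established the energy-dissipation principle and a liminf estimate for spatial discretizations.

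The goal of this paper is to treat general nonlinear networks with diffusion. The gradient structure \cite{Mie11,MPPR17} consists of the relative Boltzmann entropy $\cE$ and a dual dissipation potential $\cR^*_\eps=\cR^*_{\rm diff}+\cR^*_\slow+\frac1\eps\cR^*_\fast$. It defines the dissipation functional
\[
\fD_\eps(c)=\int_0^T\big\{\cR_\eps(c,\partial_tc)+\cR^*_\eps(c,-\mathrm D\cE(c))\big\}\dd t .
\]
Our results are the following.
\begin{itemize}
\item Under the UFEC, the functionals $\fD_\eps$ satisfy compactness and the liminf estimate for all reaction orders and dimensions (Theorem \ref{th:Gamma}). Hence renormalized solutions of \eqref{eq:RDS} converge along subsequences to global renormalized solutions of \eqref{eq:red} (Theorem \ref{th:sol}).
\item On a cube, if the \emph{slow} reactions satisfy the growth condition of \cite{HMS25}, the gradient systems EDP-converge with tilting to the one with $\cR^*_\eff=\cR^*_{\rm diff}+\cR^*_\slow+\chi_{\Gamma^\perp}$ if and only if the UFEC holds (Theorem \ref{th:EDP}). The fast reactions may have any order, and no monotonicity of $\Psi$ is needed.
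\item For every detailed-balance network, with or without the UFEC, solutions converge as long as \eqref{eq:constr} has a positive classical solution. For prepared data the relative entropy is $O(\eps)$ (Theorem \ref{th:noUFEC}).
\end{itemize}
We do not know whether the growth condition in the second result can be dropped. We also do not address uniqueness of renormalized solutions of \eqref{eq:red}.

The main difficulty is the limsup estimate. A curve of finite dissipation may be unbounded and may touch $\partial\bC$, and it has to be approximated by regular curves \emph{within} the nonlinear slow manifold. Our construction rests on three observations.

(1) The derivative of $\Psi$ is a weighted least-squares operator, and such operators are bounded independently of the weights. This gives estimates for $\Psi$ that are uniform up to $\partial\bC$ and at infinity. They show that mollifying at scale $\ell$ and projecting back to the slow manifold preserves a species up to a constant factor, unless its concentration is below the local oscillation of the curve.

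(2) Where a species is lost, the effective mobility can degenerate only near finitely many hyperplanes in $q$-space. A conservative perturbation makes the curve cross these hyperplanes in thin layers. The extra cost is at most $C\mu_\ell\log(2/\ell)$, where $\mu_\ell$ measures the lost mass and flux.

(3) The numbers $\mu_\ell$ are summable over dyadic $\ell$. Hence the extra cost vanishes along a subsequence of scales.

To see the difficulty in an example, take the fast reaction $X_1+X_2\rightleftharpoons X_3$ with slow manifold $c_1c_2=c_3$. The slow variable $c_1-c_2$ has mobility $\delta_1c_1+\delta_2c_2$. This is of order $A$ at the states $(A,0,0)$ and $(0,A,0)$, but only of order $\sqrt A$ at the projection of their average, as $A\to\infty$. So Jensen's inequality fails even up to a constant. If we add the slow reaction $X_3+X_4\rightleftharpoons X_5$, we obtain the model example of \cite{MPS21}. For it, our results give convergence of solutions for all $d$ and EDP-convergence for $d\le2$. With slow reactions $X_i\rightleftharpoons X_k$, or with none, EDP-convergence holds for all $d$.

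\section{Modeling of reaction-diffusion systems}

We introduce the system and its dissipation functional. Since reaction fluxes of high order need not be integrable, the continuity equation is renormalized as in \cite{Fis15}. We write $a\lesssim b$ for $a\le Cb$. Products, quotients, roots, and logarithms of vectors are taken componentwise.

\subsection{Mass-action kinetics and the gradient structure}

Let $\Omega\subset\R^d$ be a bounded Lipschitz domain, $\bC_+=(0,\infty)^n$, and $R=R_\slow\,\dot\cup\,R_\fast$ a finite set of reactions. Reaction $r$ has stoichiometric vectors $\alpha^r,\beta^r\in\mathbb N_0^n$ and a coefficient $\kappa_r>0$. Put $\gamma^r=\alpha^r-\beta^r$ and $I_r=\supp(\alpha^r+\beta^r)$. Let $\eps_r=1$ for $r\in R_\slow$ and $\eps_r=\eps\in(0,1]$ for $r\in R_\fast$. In order to include tilts, we allow the detailed-balance state $c_*=(c_i^*)\in C^\infty(\overline\Omega;\bC_+)$ to depend on $x$. We set
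\[
u=\frac c{c_*},\qquad m_r(c)=\kappa_r\big(c^{\alpha^r}c^{\beta^r}\big)^{1/2},\qquad S_r(x,c)=2m_r(c_*)\big(u^{\alpha^r/2}-u^{\beta^r/2}\big)^2 .
\]
The system consists of the continuity equation $\partial_tc+\dv J=\sum_rj_r\gamma^r$, with no flux through $\partial\Omega$, and the kinetic relations
\begin{equation}\label{eq:kin}
J_i=-\delta_ic_i^*\nabla u_i,\qquad j_r=\eps_r^{-1}m_r(c_*)\big(u^{\beta^r}-u^{\alpha^r}\big).
\end{equation}
For constant $c_*$ this is \eqref{eq:RDS}. It is the gradient-flow equation of
\begin{align*}
\cE(c)&=\int_\Omega E(x,c)\dd x,\qquad E(x,c)=\sum_ic_i^*\lambda_{\rm B}(u_i),\qquad\lambda_{\rm B}(s)=s\log s-s+1,\\
\cR_\eps^*(c,\xi)&=\int_\Omega\Big\{\sum_i\frac{\delta_i}2c_i|\nabla\xi_i|^2+\sum_r\frac{m_r(c)}{\eps_r}\,\sC^*(\gamma^r\cdot\xi)\Big\}\dd x,\qquad\sC^*(\zeta)=4\cosh\tfrac\zeta2-4 .
\end{align*}

The function $\sC(j|m)=\sup_\zeta\{j\zeta-m\sC^*(\zeta)\}$ is jointly convex, lower semicontinuous, and nonincreasing in $m\ge0$. We have $\sC(0|0)=0$ and $\sC(j|0)=\infty$ for $j\ne0$. For $m,s>0$,
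\begin{gather}
\tfrac12|j|\log(1+|j|/m)\le\sC(j|m)\le2|j|\log(1+|j|/m),\label{eq:C1}\\
|j\log s|\le2\sC(j|m)+4m\big(s^{1/4}+s^{-1/4}\big).\label{eq:C2}
\end{gather}
See \cite{HMS25} for \eqref{eq:C1}; \eqref{eq:C2} is Young's inequality with $\zeta=\pm\frac12\log s$. We use \eqref{eq:C2} with $s=u_k$ and $k\in I_r$. In this case $m_ru_k^{-1/4}$ extends continuously by $0$ to $\{m_r=0\}$. Young's inequality also gives
\begin{equation}\label{eq:C3}
|j_r\gamma^r\cdot\log u|\le\sC(j_r|m_r/\eps_r)+S_r/\eps_r .
\end{equation}
Products of a vanishing flux with a logarithm are read as $0$.

\subsection{The dissipation functional}

We consider $c\in L^\infty(0,T;L^1(\Omega;\bC))$ with $\sqrt c\in L^2(0,T;H^1(\Omega))$. Diffusion fluxes have the form $J_i=\sqrt{c_i}\,g_i$, where $g_i\in L^2(\Omega_T;\R^d)$ vanishes on $\{c_i=0\}$. With $h_i=2\sqrt{c_i^*}\,\nabla\sqrt{u_i}$, the dissipation density is
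\[
\fd_\eps=\sum_i\Big(\frac{|g_i|^2}{2\delta_i}+\frac{\delta_i|h_i|^2}2\Big)+\sum_{r\in R}\Big(\sC(j_r|m_r(c)/\eps_r)+\frac{S_r(x,c)}{\eps_r}\Big).
\]
The renormalized continuity equation for a smooth function $\varphi$ of $c$ reads
\begin{equation}\label{eq:RCE}
\partial_t\varphi(c)+\dv\sum_i\partial_i\varphi(c)J_i=\sum_iJ_i\cdot\nabla\big(\partial_i\varphi(c)\big)+\sum_rj_r\gamma^r\cdot\mathrm D\varphi(c).
\end{equation}
Equations of this form are always tested with $C_c^\infty((0,T)\times\overline\Omega)$, which encodes the no-flux condition. They hold \emph{with initial datum} $c_0$ if they can be tested with $C_c^\infty([0,T)\times\overline\Omega)$, with the usual term at $t=0$.

\begin{defn}
Let $\cX$ be the set of $c\in L^1(\Omega_T;\bC)$ with $\esssup_t\cE(c(t))<\infty$. A triple $(c,J,j)$ as above is \emph{$\eps$-admissible} if $c\in\cX$, $\fd_\eps\in L^1(\Omega_T)$, and \eqref{eq:RCE} holds for all $\varphi\in C_c^\infty(\R^n)$. We set
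\[
\fD_\eps(c)=\inf\Big\{\int_{\Omega_T}\fd_\eps:\ (c,J,j)\text{ is $\eps$-admissible}\Big\},\qquad\inf\emptyset=\infty.
\]
A \emph{renormalized solution} with initial datum $c_0$ is a function $c$ with the regularity above that satisfies \eqref{eq:RCE} for all $\varphi\in C_c^\infty(\R^n)$, with the fluxes \eqref{eq:kin} and with initial datum $c_0$.
\end{defn}

As in \cite{Ste21,HMS25}, the primal potential $\cR_\eps$ is thus expressed by minimization over fluxes. For constant $c_*$ and $\cE(c_0)<\infty$, global renormalized solutions exist by \cite{Fis15}.

\subsection{Truncation by the entropy}

Cutting off large values of $c$ creates error terms that contain the fast fluxes. If the cut-off is a function of the entropy density, these errors are controlled uniformly in $\eps$. Fix a smooth nonincreasing $\vartheta_0$ with $\vartheta_0=1$ on $[0,1]$ and $\vartheta_0=0$ on $[2,\infty)$. For $M\ge1$ let
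\[
\vartheta_M(s)=\vartheta_0\big(M^{-1}\log(1+s)\big),\qquad\Lambda_M=\{(t,x):\log(1+E(x,c(t,x)))\ge M\}.
\]
We write $\vartheta,\vartheta',\vartheta''$ for $\vartheta_M$ and its derivatives evaluated at $E=E(x,c(t,x))$. We add a constant component by setting $c^+=(1,c)$, $J^+=(0,J)$, and $\gamma^{r,+}=(0,\gamma^r)$.

\begin{lem}\label{le:trunc}
(a) Let $(c,J,j)$ be $\eps$-admissible and $G=\sum_i(\log u_i)J_i$. Then
\begin{equation}\label{eq:trunc}
\partial_t(\vartheta c^+)+\dv F_M=\vartheta\sum_rj_r\gamma^{r,+}+\nu_M,\qquad F_M=\vartheta J^++\vartheta'c^+G,
\end{equation}
where, with $C$ independent of $\eps$, $M$, and the triple,
\begin{equation}\label{eq:nu}
\begin{aligned}
|\nu_M|&\le CM^{-1}(\fd_\eps+1+|c|)\one_{\Lambda_M},\\
|F_M|+|\nabla(\vartheta c^+)|&\le C(1+|c|)^{1/2}\big(|g|+|h|+(1+|c|)^{1/2}\big).
\end{aligned}
\end{equation}
(b) A renormalized solution with $\cE(c_0)<\infty$ is $\eps$-admissible with the fluxes \eqref{eq:kin}. It satisfies \eqref{eq:trunc} with initial datum $c_0$, and
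\begin{equation}\label{eq:EDI}
\cE(c(t))+\int_0^t\!\!\int_\Omega\fd_\eps\le\cE(c_0)\quad\text{for a.a. }t.
\end{equation}
\end{lem}

\begin{proof}
By linearity and density, \eqref{eq:RCE} holds for smooth $\varphi(x,c)$ with compact support in $c$, where $\nabla$ is the total gradient. Let $E_\tau=\sum_ic_i^*\lambda_{\rm B}(u_i+\tau)$ for $\tau\in(0,1)$.

\emph{Part (a).} Insert $\varphi=\vartheta_M(E_\tau)c^+$ and let $\tau\to0$. Only bounded values of $c$ contribute. There $\sqrt{c_i}\log(u_i+\tau)$ is bounded, $J_i\cdot\nabla\log(u_i+\tau)=g_i\cdot h_i\,u_i/(u_i+\tau)$, and $j_r\log(u_k+\tau)$ has an integrable majorant for $k\in I_r$ by \eqref{eq:C1} and \eqref{eq:C2}. Dominated convergence gives \eqref{eq:trunc} with
\[
\nu_M=\vartheta'\big(J^+\cdot\nabla E+G\cdot\nabla c^+\big)+\vartheta''c^+\,G\cdot\nabla E+\vartheta'c^+\Big(g\cdot h+\sum_rj_r\gamma^r\cdot\log u\Big).
\]
Put $\rho=(1+|c|)^{1/2}\log(2+|c|)$. Then $|G|\lesssim\rho|g|$, $|\nabla E|\lesssim\rho\,(|h|+(1+|c|)^{1/2})$, and $\rho\,(1+|c|)^{1/2}\lesssim1+E$. Moreover, $(1+E)|\vartheta'|+(1+E)^2|\vartheta''|\lesssim M^{-1}\one_{\Lambda_M}$. With \eqref{eq:C3} this gives \eqref{eq:nu}.

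\emph{Part (b).} Let $\Theta_M(s)=\int_0^s\vartheta_M$, which is constant for large $s$. Use $\varphi=\Theta_M(E_\tau)$ and integrate over $(0,t)\times\Omega$. For the fluxes \eqref{eq:kin}, the expression
\[
-\sum_iJ_i\cdot\nabla\log(u_i+\tau)-\sum_rj_r\gamma^r\cdot\log(u+\tau)
\]
converges pointwise to $\fd_\eps\in[0,\infty]$. For bounded $c$ it is at least $-C_\eps\tau(1+|\log\tau|)$, since $u^\alpha=(u+\tau)^\alpha+O(\tau)$. Fatou's lemma gives
\[
\int_\Omega\Theta_M(E(x,c(t)))+\int_0^t\!\!\int_\Omega\vartheta\,\fd_\eps\le\cE(c_0)+\int_{\Omega_T}|\vartheta'\,G\cdot\nabla E|.
\]
Since $\rho^2|\vartheta'|\lesssim\one_{\Lambda_M}$, the last term vanishes as $M\to\infty$. This proves \eqref{eq:EDI} and admissibility. The proof of (a) now applies with the initial datum included.
\end{proof}

\section{EDP-convergence and effective gradient structure}

\subsection{The slow manifold and the limit functional}

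Let $\Gamma=\operatorname{span}\{\gamma^r:r\in R_\fast\}$. We exclude the trivial case $\Gamma=\R^n$ and fix a surjective $Q:\R^n\to\R^{n'}$ with kernel $\Gamma$. For $q\in Q\bC$, let $\Psi(x,q)$ be the minimizer of $E(x,\cdot)$ on $\{c\in\bC:Qc=q\}$. The slow manifold is $\Msl(x)=\Psi(x,Q\bC)$. We recall from \cite[Sec.\,3.3]{MPS21} that $\Psi$ is continuous in $q$. For $q\in Q\bC_+$ it is the unique $c\in\bC_+$ with $Qc=q$ and $\log u\in\Gamma^\perp$, and there it depends smoothly on $(c_*,q)$ by the implicit function theorem. Moreover, the set $\Msl(x)/c_*(x)$ is independent of $c_*$. The unique fast-equilibrium condition is
\begin{equation}\tag{UFEC}
\{c\in\bC:\ S_r(x,c)=0\text{ for all }r\in R_\fast\}=\Msl(x).
\end{equation}
It depends only on the fast stoichiometric vectors.

\begin{defn}
Let $\fd_0$ be the density $\fd_\eps$ without the terms $r\in R_\fast$. A triple $(c,J,(j_r)_{r\in R_\slow})$ is \emph{$0$-admissible} if $c\in\cX$, $c(t,x)\in\Msl(x)$ a.e., $\fd_0\in L^1(\Omega_T)$, and \eqref{eq:RCE} holds for all $\varphi=\varphi_0\circ Q$ with $\varphi_0\in C_c^\infty(\R^{n'})$. We let $\fD_0(c)$ be the infimum of $\int_{\Omega_T}\fd_0$ over these triples.
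\end{defn}

The fast fluxes drop out of \eqref{eq:RCE} for such $\varphi$. Thus $\fD_0$ is the dissipation functional, in flux form, of the gradient system with energy $\cE$ and
\[
\cR^*_\eff(c,\xi)=\int_\Omega\Big\{\sum_i\frac{\delta_i}2c_i|\nabla\xi_i|^2+\sum_{r\in R_\slow}m_r(c)\,\sC^*(\gamma^r\cdot\xi)+\chi_{\Gamma^\perp}(\xi)\Big\}\dd x,
\]
where $\chi_{\Gamma^\perp}$ is $0$ on $\Gamma^\perp$ and $\infty$ elsewhere. In the primal potential this last term makes motion along $\Gamma$ free. In the slope term it confines $c$ to the closure of $\{\log u\in\Gamma^\perp\}$, which is $\Msl$.

\subsection{The main convergence result}

For $p\ge1$ we consider the following condition on the slow reactions:
\begin{equation}\tag{G$_p$}
|\alpha^r|_1\le p,\quad|\beta^r|_1\le p,\quad|\alpha^r+\beta^r|_1<2p\qquad\text{for all }r\in R_\slow .
\end{equation}
A family $(c^\eps)$ has \emph{bounded energies} if $\sup_\eps\esssup_t\cE(c^\eps(t))<\infty$.

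\begin{thm}[$\Gamma$-convergence]\label{th:Gamma}
Let $\eps\to0$. In (i) and (ii) assume the UFEC.
\begin{itemize}
\item[(i)] Every sequence $(c^\eps)$ with bounded energies and bounded $\fD_\eps(c^\eps)$ has a subsequence converging strongly in $L^1(\Omega_T)$.
\item[(ii)] If $c^\eps\rightharpoonup c$ in $L^1(\Omega_T)$ with bounded energies, then $\fD_0(c)\le\liminf\fD_\eps(c^\eps)$.
\item[(iii)] Let $\Omega=(0,1)^d$ and assume {\rm(G$_p$)}. For each $c\in\cX\cap L^p(\Omega_T)$ there are $c^\eps\to c$ in $L^p(\Omega_T)$ with bounded energies and $\limsup\fD_\eps(c^\eps)\le\fD_0(c)$.
\end{itemize}
\end{thm}

The proof is given in Section \ref{se:proof}. For a fixed convex and lower semicontinuous energy, EDP-convergence \cite[Sec.\,3.1]{MPS21} means that $\fD_\eps$ $\Gamma$-converges in $L^1$, subject to bounded energies, to the dissipation functional of the limit system. EDP-convergence with tilting requires the same, with one and the same $\cR_\eff$, for all energies $\cE(c)-\int_\Omega V\cdot c$. We use tilts $V\in C^\infty(\overline\Omega;\R^n)$.

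\begin{thm}[EDP-convergence with tilting]\label{th:EDP}
Let $\Omega=(0,1)^d$ and assume {\rm(G$_p$)} with $p=1+2/d$. Then $(\cE,\cR_\eps)$ EDP-converges with tilting to $(\cE,\cR_\eff)$ if and only if the UFEC holds.
\end{thm}

\begin{proof}
Assume the UFEC. If $\fD_0(c)<\infty$, then $\sqrt c\in L^\infty(0,T;L^2)\cap L^2(0,T;H^1)$, so $c\in L^{1+2/d}(\Omega_T)$ by the Gagliardo--Nirenberg inequality. If $\fD_0(c)=\infty$, the limsup estimate is trivial. Hence Theorem \ref{th:Gamma} gives $\Gamma$-convergence. Up to a constant in the energy, a tilt replaces $c_*$ by $\mathrm e^Vc_*$. This changes neither the assumptions nor $\cR_\eps^*$ and $\cR^*_\eff$.

If the UFEC fails, there is a constant $u$ such that $c=c_*u$ is a fast equilibrium outside $\Msl(x)$ for every $x$. With zero fluxes, this stationary curve has $\sup_\eps\fD_\eps(c)<\infty=\fD_0(c)$.
\end{proof}

\subsection{Uniform estimates for the slow manifold}

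We need to compare concentration vectors up to a relative error and an additive error. For $a,b\in\bC$ and $\eta>0$ let
\begin{align*}
\gap_\eta(a,b)&=\inf\big\{\lambda>0:\ |\log(a_i+\lambda)-\log(b_i+\lambda)|\le\eta\text{ for all }i\big\}\\
&=(\mathrm e^\eta-1)^{-1}\max_i\max\{0,\ a_i-\mathrm e^\eta b_i,\ b_i-\mathrm e^\eta a_i\}.
\end{align*}
This function is symmetric, jointly convex, $1$-homogeneous, and nonincreasing in $\eta$. It satisfies
\begin{equation}\label{eq:tri}
\gap_{\eta+\eta'}(a,c)\le\max\{\gap_\eta(a,b),\gap_{\eta'}(b,c)\}.
\end{equation}
For $c\in\bC_+$ and $w\in\R^n\setminus\{0\}$ we put
\[
P(c)=\diag(c)Q^\top\big(Q\diag(c)Q^\top\big)^{-1}Q,\qquad[c]_w=\max_{i\in\supp w}c_i .
\]
The vector $y=P(c)v$ is characterized by $Qy=Qv$ and $y/c\in\Gamma^\perp$. It minimizes $\sum_iy_i^2/c_i$ subject to $Qy=Qv$. In particular, $\mathrm D_q\Psi\,Q=P(\Psi)$ on $Q\bC_+$. In the next lemma $x$ is fixed and omitted.

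\begin{lem}\label{le:geo}
There are $L\ge1$ and a finite set $W\subset\Gamma^\perp\setminus\{0\}$, depending only on $\Gamma$, with the following properties.
\begin{itemize}
\item[(a)] $|P_{ik}(c)|\le L\min\{1,c_i/c_k\}$ on $\bC_+$, and $|\Psi(Qa)-\Psi(Qb)|\le L|a-b|$ on $\bC$.
\item[(b)] Let $q:[s_0,s_1]\to Q\bC$ be absolutely continuous with $\dot q=Qv$, $v\in L^1$, and let $y=\Psi(q)$. Then, for all $i$ and $\lambda>0$,
\[
\Big|\log\frac{y_i(s_1)+\lambda}{y_i(s_0)+\lambda}\Big|\le L\int_{s_0}^{s_1}\sum_k\frac{|v_k|}{y_k+\lambda}\dd s .
\]
\item[(c)] If $a\in\bC$, $c\in\Msl$, and $L\eta\le\frac12$, then $\gap_{L\eta}(\Psi(Qa),c)\le\gap_\eta(a,c)$.
\item[(d)] For $q\in Q\bC_+$ the map $\log c_*\mapsto\log\Psi(q)$ is $L$-Lipschitz. In particular, $|\log\Psi(Qa)-\log a|\le L|\log a-\log c_*|$ for $a\in\bC_+$.
\item[(e)] $\sum_i|(P(c)v)_i|^2/c_i\le\sum_{w\in W}|w\cdot v|^2/[c]_w$ for $c\in\bC_+$ and $v\in\R^n$.
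\end{itemize}
\end{lem}

\begin{proof}
We enlarge $L$ when necessary.

(a) By \cite{Ste89,Tod90}, the matrices $DQ^\top(QDQ^\top)^{-1}$ are bounded uniformly over all positive diagonal $D$. So $P$ is bounded. The identity $P_{ik}c_k=P_{ki}c_i$ gives the first claim. The second follows from $\mathrm D\Psi\,Q=P(\Psi)$ and continuity.

(b) For curves in $Q\bC_+$ we have $\dot y=P(y)v$. Use (a) and $\min\{1,y_i/y_k\}/(y_i+\lambda)\le1/(y_k+\lambda)$. In general, apply this to $q+\tau Qc_*$ and let $\tau\to0$.

(c) Let $L_0$ be the constant in (b), $L\ge4nL_0$, and $\lambda>\gap_\eta(a,c)$. Then $|a_k-c_k|\le2\eta(c_k+\lambda)$. Apply (b) to $q(s)=Q(c+s(a-c))$, $s\in[0,1]$. As long as $y_k+\lambda\ge\frac12(c_k+\lambda)$ for all $k$, each $\log(y_i+\lambda)$ changes by at most $4nL_0\eta\le L\eta<\log2$. By continuity this persists up to $s=1$.

(d) Along a path $c_*(s)$ with $q$ fixed, $y=\Psi(q)$ satisfies $Q\dot y=0$ and $\dot y/y-\dot c_*/c_*\in\Gamma^\perp$. The matrix $P(y)^\top$ annihilates $\dot y/y$ and is the identity on $\Gamma^\perp$. Hence $\dot y/y=(I-P(y)^\top)(\dot c_*/c_*)$, and we use (a). For the last claim, note that $\Psi(Qa)=a$ if the reference state is $a$.

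(e) Call $B\subset\{1,\dots,n\}$ a basis if the submatrix $Q_B$ of the columns in $B$ is invertible. Let $W$ consist of the rows of all matrices $Q_B^{-1}Q$. Given $c$, choose a basis maximizing $\prod_{i\in B}c_i$, and let $w^i$ be the row belonging to $i\in B$. Then $w^i_i=1$. If $w^i_k\ne0$, exchanging $i$ for $k$ gives a basis, so $c_k\le c_i$. Hence $c_i=[c]_{w^i}$. The vector with $y_i=w^i\cdot v$ on $B$ and $y_i=0$ elsewhere satisfies $Qy=Qv$. The claim follows from the minimality of $P(c)v$.
\end{proof}

By (a) and (d), $\Psi$ is jointly continuous on $\overline\Omega\times Q\bC$, and $|\Psi(x,q)|\lesssim1+|q|$.

\section{The effective gradient system and the limiting equation}

This section contains the consequences for solutions. The first subsection uses results of Section \ref{se:proof}, whose proofs do not depend on it.

\subsection{Convergence of solutions}

A \emph{renormalized solution of the limiting equation} is a curve that is $0$-admissible with the diffusion fluxes and slow reaction fluxes given by \eqref{eq:kin}. For constant $c_*$ this is the renormalized form of \eqref{eq:red} for $q=Qc$.

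\begin{thm}[Global fast-reaction limit]\label{th:sol}
Assume the UFEC. Let $c^\eps$ be renormalized solutions with initial data $c_0^\eps\to c_0$ in $L^1(\Omega)$ and $\sup_\eps\cE(c_0^\eps)<\infty$. Then a subsequence converges in $L^1(\Omega_T)$ to a renormalized solution $c=\Psi(x,q)$ of the limiting equation with initial datum $q(0)=Qc_0$. For a.a.\ $t$,
\[
\cE(c(t))+\int_0^t\!\!\int_\Omega\fd_0\le\limsup_{\eps\to0}\cE(c_0^\eps).
\]
If {\rm(G$_p$)} holds with $p=1+2/d$, the equation for $q$ also holds in the sense of distributions.
\end{thm}

\begin{proof}
By \eqref{eq:EDI}, Proposition \ref{pr:comp} applies, including its statement on initial data. The relations $g_i^\eps=-\delta_ih_i^\eps$ pass to the weak limit. The slow fluxes \eqref{eq:kin} converge a.e. So the limit fluxes are given by \eqref{eq:kin}. The inequality follows from \eqref{eq:EDI}, \eqref{eq:lsc}, and Fatou's lemma. The last claim is \eqref{eq:weakCE}.
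\end{proof}

The initial data need not lie on the slow manifold. Together with \cite{Fis15}, the theorem also gives global existence for \eqref{eq:red} under the UFEC. Next we confirm that the limiting equation is the gradient flow of the effective system.

\begin{prop}[Energy-dissipation principle]
Let $\Omega=(0,1)^d$, assume {\rm(G$_p$)}, and let $(c,J,j)$ be $0$-admissible with $c\in L^p(\Omega_T)$. Then $\cE(c(t))+\int_s^t\int_\Omega\fd_0\ge\cE(c(s))$ for a.a.\ $s<t$. Equality holds for a.a.\ $s<t$ if and only if the fluxes satisfy \eqref{eq:kin}.
\end{prop}

\begin{proof}
The Lipschitz approximations of Theorem \ref{th:approx} have $\log\wt u\in\Gamma^\perp=\operatorname{im}Q^\top$. Testing their continuity equation gives
\[
\frac{\mathrm d}{\mathrm dt}\cE(\wt c)=\int_\Omega\Big(\wt g\cdot\wt h+\sum_{r\in R_\slow}\wt\jmath_r\gamma^r\cdot\log\wt u\Big).
\]
The reaction terms are uniformly integrable by \eqref{eq:C3}. They converge in measure to $j_r\gamma^r\cdot\log u$: on $\{m_r(c)>0\}$ by continuity, and on $\{m_r(c)=0\}$ by \eqref{eq:C2}. We may assume $p\ge1+2/d$, so that $\cE(\wt c)\to\cE(c)$ in $L^1(0,T)$. Hence the identity holds for $(c,J,j)$. The claims follow from Young's inequality and its equality case. On $\{m_r=0\}$, equality means $S_r=0$, which is again \eqref{eq:kin}.
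\end{proof}

\subsection{Networks without the UFEC}

Although Theorem \ref{th:EDP} fails without the UFEC, solutions still follow $\Msl$ while the limit is smooth and positive. Here $c_*$ is constant, and $H(c|a)=\sum_ia_i\lambda_{\rm B}(c_i/a_i)$. We combine the relative-entropy method for relaxation limits \cite{Tza05} with a truncated relative entropy, an idea due to Fischer \cite{Fis17}.

Part (b) of the next theorem, and nothing else in this paper, uses the global attractor theorem for detailed-balance systems. It states that every solution of a detailed-balance mass-action ODE with positive initial value converges to the positive equilibrium of its stoichiometric class. We take it from the recent preprint \cite{LNWH26}, which builds on \cite{Ope26}; see also \cite{Cra15}.

\begin{thm}\label{th:noUFEC}
Let $\bar c\in C^2(\overline{\Omega_T};\bC_+)$ solve \eqref{eq:constr} with vanishing normal derivative. Let $c^\eps$ be renormalized solutions with data $c_0^\eps$ of finite energy. The UFEC is not assumed.
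\begin{itemize}
\item[(a)] With $C$ independent of $\eps$ and $c_0^\eps$,
\[
\esssup_{t\in(0,T)}\int_\Omega H(c^\eps(t)|\bar c(t))\le C\Big(\eps+\int_\Omega H(c_0^\eps|\bar c(0))\Big).
\]
\item[(b)] Let $c_0^\eps=c_0\in C^2(\overline\Omega;\bC_+)$ have vanishing normal derivative, and let $\bar c(0)=\Psi(Qc_0)$. Then $\esssup_{t\in(t_0,T)}\int_\Omega H(c^\eps(t)|\bar c(t))\to0$ for every $t_0>0$.
\end{itemize}
\end{thm}

\begin{proof}
\emph{Step 1. A general inequality.} Write $c=c^\eps$ and $\bm R_\eps=\bm R_\slow+\frac1\eps\bm R_\fast$. Let $a$ be any positive $C^2$ function with vanishing normal derivative. Put $\xi=\log(a/c_*)$, $f=\partial_ta-\diag(\delta)\Delta a$, and
\[
H_M=E(c)-\vartheta\,c\cdot\xi+\sum_i(a_i-c_i^*).
\]
Outside $\Lambda_M$ this equals $H(c|a)$. If $M$ is large in terms of $\|\xi\|_\infty$, then on $\Lambda_M$ we have $H_M\ge E/2\ge1+|c|$ and $H(c|a)\le4H_M$. We use \eqref{eq:EDI}, test \eqref{eq:trunc} (without its constant component) with $\xi$, and test the equation for $a$ with $\vartheta c/a-1$. This gives $\int_\Omega H_M(t)\le\int_\Omega H_M(0)+\int_0^t\int_\Omega\mathcal I$, where
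\[
\mathcal I=-\fd_\eps-F_M\cdot\nabla\xi-(\vartheta\bm R_\eps(c)+\nu_M)\cdot\xi+\sum_i\delta_ia_i\nabla\xi_i\cdot\nabla\frac{\vartheta c_i}{a_i}-\Big(\frac{\vartheta c}a-1\Big)\cdot f .
\]
Fix $M$ large. On $\Lambda_M$, \eqref{eq:nu} allows us to absorb all occurrences of $\fd_\eps$, $g$, and $h$ into $-\fd_\eps$. Outside $\Lambda_M$, the diffusion terms sum to $-\sum_i\delta_i|h_i-\sqrt{c_i}\nabla\xi_i|^2\le0$. Let $U$ be the set outside $\Lambda_M$ on which $|c-a|\le\frac12\min_{i,t,x}a_i$. Off $U$ we have $H_M\gtrsim1+|c|$. On $U$ we have $c/a-1=\log(c/a)+O(H_M)$, and the reaction part of $\fd_\eps$ equals $-\bm R_\eps(c)\cdot\log u$. Therefore
\begin{equation}\label{eq:rel}
\mathcal I\le C(1+|f|)H_M+\begin{cases}\eps^{-1}\vartheta\,|\bm R_\fast(c)\cdot\xi|&\text{off }U,\\ (\bm R_\eps(c)-f)\cdot\log(c/a)&\text{on }U,\end{cases}
\end{equation}
where $C$ depends on $a$ only through $\|\xi\|_\infty+\|\nabla\xi\|_\infty$.

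\emph{Step 2. Part (a).} Take $a=\bar c$. Then $\xi\in\Gamma^\perp$, so $\bm R_\fast(c)\cdot\xi=0$. Also $f=\bm R_\slow(a)+\sum_{r\in R_\fast}\lambda_r\gamma^r$ with bounded $\lambda_r$. On $U$ put $\zeta_r=\gamma^r\cdot\log(c/a)=\gamma^r\cdot\log u$ for $r\in R_\fast$. The last term in \eqref{eq:rel} is then at most
\[
CH_M+\sum_{r\in R_\fast}\Big(C|\zeta_r|-\frac{\zeta_r^2}{C\eps}\Big)\le CH_M+C'\eps .
\]
Gronwall's lemma gives (a).

\emph{Step 3. Part (b).} Let $\Phi_s$ be the flow of $\bm R_\fast$ and fix $s_*>1$. On $[0,s_*\eps]$ take $a(t,x)=\Phi_{t/\eps}(c_0(x))$. Then $f=\frac1\eps\bm R_\fast(a)+O(1)$, so \eqref{eq:rel} gives $\mathcal I\le C(\eps^{-1}H_M+1)$ with $C=C(s_*)$. Hence $\int_\Omega H(c^\eps|a)\le C(s_*)\eps$ on this interval. For $t_\eps\in((s_*-1)\eps,s_*\eps)$ outside a null set, the identity $H(c|\bar c)=H(c|a)+H(a|\bar c)+(c-a)\cdot\log(a/\bar c)$ now yields
\[
\limsup_{\eps\to0}\int_\Omega H(c^\eps(t_\eps)|\bar c(t_\eps))\le\sup_{s\ge s_*-1}\int_\Omega H\big(\Phi_s(c_0)\big|\Psi(Qc_0)\big).
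\]
The orbits $\Phi_s(c_0(x))$ are uniformly bounded because $E$ decreases along them. By the global attractor theorem and dominated convergence, the right-hand side tends to $0$ as $s_*\to\infty$. A renormalized solution can be restarted at almost every time, so we may apply (a) on $(t_\eps,T)$, with the same constant. This proves (b).
\end{proof}

\section{Proof of Theorem \ref{th:Gamma}}\label{se:proof}

We first prove (i) and (ii). The remaining two subsections prove (iii).

\subsection{Compactness and liminf estimate}

The term $J_i\cdot\nabla(\partial_i\varphi(c))$ in \eqref{eq:RCE} is not weakly continuous. Following \cite{Fis15}, we pass to the limit in a truncated equation and renormalize afterwards. We need this case of the chain rule \cite[Lem.\,4]{Fis15}.

\begin{lem}\label{le:chain}
Let $y\in L^2(0,T;H^1(\Omega;\R^k))$ satisfy $\partial_ty+\dv F=f+\nu$ with initial datum $y_0\in L^1(\Omega)$. Here $F\in L^2$, $f\in L^1$, and $\nu$ is a finite measure on $[0,T)\times\overline\Omega$. Let $\Phi\in C_c^\infty(\R^k)$. Then
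\[
\partial_t\Phi(y)+\dv\sum_i\partial_i\Phi(y)F_i=\sum_iF_i\cdot\nabla(\partial_i\Phi(y))+\mathrm D\Phi(y)\cdot f
\]
holds with initial datum $\Phi(y_0)$, up to an error of at most $C(\Omega,k)\|\psi\|_\infty\|\mathrm D\Phi\|_\infty\|\nu\|$ for each test function $\psi$.
\end{lem}

Multiplying $y$ by a cut-off in time gives the version without initial datum.

\begin{prop}\label{pr:comp}
Assume the UFEC. Let $(c^\eps,J^\eps,j^\eps)$ be $\eps$-admissible, with bounded energies and bounded $\int_{\Omega_T}\fd_\eps$. Then there is a $0$-admissible triple $(c,J,j)$ such that, along a subsequence, $c^\eps\to c$ in $L^1$ and a.e., $h^\eps\rightharpoonup h$ in $L^2$, $J^\eps\rightharpoonup J$ in $L^1$, and $\vartheta_M(E(c^\eps))j_r^\eps\rightharpoonup\vartheta_M(E(c))j_r$ in $L^1$ for $r\in R_\slow$ and $M\in2^{\mathbb N}$. Moreover,
\begin{equation}\label{eq:lsc}
\int_0^t\!\!\int_\Omega\fd_0\le\liminf_{\eps\to0}\int_0^t\!\!\int_\Omega\fd_\eps\qquad\text{for all }t\le T.
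\end{equation}
If \eqref{eq:trunc} holds with initial data $c_0^\eps\to c_0$ in $L^1(\Omega)$, then the limit equation \eqref{eq:RCE} holds with initial datum $c_0$.
\end{prop}

\begin{proof}
\emph{Step 1. The slow variables.} Apply $Q$ to the last $n$ components of \eqref{eq:trunc}. This removes the fast reactions. By \eqref{eq:C1}, the truncated slow fluxes $\vartheta j_r^\eps$ are bounded in $L\log L$ for fixed $M$. By \eqref{eq:nu}, $y_M^\eps=(\vartheta,\vartheta Qc^\eps)$ is therefore bounded in $L^2(0,T;H^1)$, and $\partial_ty_M^\eps$ is bounded in $L^1(0,T;(H^s)^*)$ for $s>1+d/2$. So $(y_M^\eps)_\eps$ is relatively compact in $L^2(\Omega_T)$ by the Aubin--Lions--Simon lemma \cite{Sim87}. The energy bound makes $(c^\eps)$ uniformly integrable and gives $\sup_\eps\|(1-\vartheta)c^\eps\|_1\to0$ as $M\to\infty$. Thus $Qc^\eps\to q$ in $L^1$ along a subsequence.

\emph{Step 2. Convergence to the slow manifold.} This step is as in \cite[Sec.\,5.1]{MPS21}. We have $\sum_{r\in R_\fast}S_r(x,c^\eps)\to0$ in $L^1$. By the UFEC and continuity, on a bounded subset of $\overline\Omega\times\bC$ the difference $c-\Psi(x,Qc)$ is small whenever this sum is small. Hence $c^\eps\to c:=\Psi(x,q)$ in measure, and then in $L^1$. We may assume convergence a.e. Fatou's lemma gives $c\in\cX$.

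\emph{Step 3. The fluxes.} Along a further subsequence, $h^\eps\rightharpoonup h$ and $g^\eps\rightharpoonup g$ in $L^2$, so $J^\eps\rightharpoonup J=\sqrt c\,g$. Setting $g_i=0$ on $\{c_i=0\}$ changes neither $J$ nor $F_M$ and does not increase the cost. By a diagonal argument, $\vartheta_M(E(c^\eps))j_r^\eps\rightharpoonup j_{r,M}$ in $L^1$ for all $M\in2^{\mathbb N}$. For $M'\ge2M$ we have $\vartheta_M\vartheta_{M'}=\vartheta_M$, and hence $j_{r,M}=\vartheta_M(E(c))j_{r,M'}$. So $j_{r,M}=\vartheta_M(E(c))j_r$ for a measurable function $j_r$. Ioffe's theorem \cite[Thm.\,7.5]{FoL07} gives
\[
\int_0^t\!\!\int_\Omega\sC(j_{r,M}|m_r(c))\le\liminf_{\eps\to0}\int_0^t\!\!\int_\Omega\sC(j_r^\eps|m_r(c^\eps)).
\]
Let $M\to\infty$. Weak lower semicontinuity for $g,h$ and Fatou's lemma for $S_r$ complete the proof of \eqref{eq:lsc}.

\emph{Step 4. The continuity equation.} The flux $F_M$ is linear in $g$, with coefficients that are bounded continuous functions of $(x,c)$. So it converges weakly in $L^2$. Therefore $y_M=(\vartheta,\vartheta Qc)$ satisfies the equation of Step 1 with the limit fluxes, and with $\nu_M$ replaced by a measure of mass at most $C/M$.

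Given $\varphi_0\in C_c^\infty(\R^{n'})$, apply Lemma \ref{le:chain} with $\Phi(s,y)=\chi(s)\varphi_0(y/s)$, where $\chi\in C_c^\infty((\frac12,2))$ equals $1$ near $1$. If $y_M(t,x)\in\supp\Phi$, then $Qc\in\supp\varphi_0$, so $c=\Psi(x,Qc)$ lies in a fixed bounded set. For large $M$ such points are outside $\Lambda_M$, where $y_M=(1,Qc)$, $\nabla y_M=(0,Q\nabla c)$, and the flux is $(0,QJ)$. Also $\Phi(y_M)=\varphi_0(Qc)$ a.e.\ for large $M$. Hence \eqref{eq:RCE} holds for $\varphi_0\circ Q$ up to an error $O(1/M)$, and so it holds exactly. If there are initial data, note that $\Phi(y_M(0))\to\varphi_0(Qc_0)$ boundedly a.e.
\end{proof}

Choosing almost optimal fluxes in Proposition \ref{pr:comp} proves Theorem \ref{th:Gamma}(i) and (ii).

\subsection{A square-function estimate}\label{su:square}

From now on (G$_p$) holds, and $(c,J,j)$ is a fixed $0$-admissible triple with $c\in L^p(\Omega_T)$. Constants may depend on it. The index $r$ runs over $R_\slow$ unless stated otherwise.

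By (G$_p$) we have $m_r(c)\in L^s$ for some $s>1$. The estimate $\sC(j|1)\le\frac s{s-1}\sC(j|m)+\frac4{s-1}m^s$ from \cite{HMS25} gives $\sC(j_r|1)\in L^1$. By \eqref{eq:C2}, also $|j_r|\log_+(1/c_k)\in L^1$ for $k\in I_r$. With \eqref{eq:C1} we obtain
\begin{equation}\label{eq:LlogL}
\sC(j_r|1)\in L^1(\Omega_T),\qquad\sC(j_r|c_k)\in L^1(\Omega_T)\quad\text{for }k\in I_r .
\end{equation}
Next, insert $\varphi_0(q)=q\,\vartheta_0(|q|/M)$ into \eqref{eq:RCE}. Since $|c|\lesssim1+|Qc|$, the second-order term is bounded by $C|g||\nabla\sqrt c|\one_{\{|Qc|\ge M\}}$. Letting $M\to\infty$ gives
\begin{equation}\label{eq:weakCE}
Q\Big(\partial_tc+\dv J-\sum_rj_r\gamma^r\Big)=0 .
\end{equation}

Now let $\Omega=(0,1)^d$. We reflect $c$ and $c_*$ evenly in all variables. We reflect $j$ oddly in $t$ and evenly in $x$, and the $x_l$-component of $J$ oddly in $t$ and $x_l$ and evenly otherwise. Then \eqref{eq:weakCE} holds on the torus $\mathbb T=(\R/2T\Z)\times(\R/2\Z)^d$, and $c_*$ is Lipschitz. In this subsection, norms are taken over $\mathbb T$.

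The scale $\ell$ runs over $\{1,\frac12,\frac14,\dots\}$. We call a family $(f_\ell)$ \emph{negligible} if $\sum_\ell\ell^{-2}\|f_\ell\|_1<\infty$. Put $A_k=|J_k|+c_k$, so that $A_k^2/c_k\in L^1$. Summing over dyadic scales gives
\begin{equation}\label{eq:tails}
\sum_\ell\ell^{-1}A_k\one_{\{A_k>c_k/\ell\}}\le2A_k^2/c_k,\qquad\sum_\ell|j_r|\one_{\{|j_r|>c_k/\ell\}}\lesssim\sC(j_r|c_k).
\end{equation}
On the complementary sets, $\ell^{-1}A_k$ and $|j_r|$ are at most $\ell^{-2}c_k$. Hence, for functions $\pi_\ell:\mathbb T\to[0,1]$,
\begin{equation}\label{eq:sum}
(c_k\pi_\ell)\text{ negligible}\quad\Longrightarrow\quad\sum_\ell\int_{\mathbb T}\Big(\ell^{-1}A_k+\sum_{r:\,k\in I_r}|j_r|\Big)\pi_\ell<\infty .
\end{equation}

The spatial part of the next estimate is a variant of an inequality of Nguyen \cite{Ngu06}. The temporal part uses the slow manifold, because only $Qc$ satisfies an evolution equation.

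\begin{prop}\label{pr:osc}
Let $O_\eta(\tau,y)=\|\gap_\eta(c(\cdot+\tau,\cdot+y),c)\|_1$. For every $\eta>0$ there is $C_\eta$ such that
\[
\sum_\ell\ell^{-2}O_\eta(\ell^2\tau,\ell y)\le C_\eta(1+|\tau|+|y|^2)\qquad\text{for all }(\tau,y)\in\R^{1+d}.
\]
\end{prop}

\begin{proof}
By \eqref{eq:tri} we can treat space and time separately. Let $\lambda$ run over $2^\Z$, and put
\[
H^\lambda=\sum_k\frac{|\nabla c_k|}{c_k+\lambda},\qquad G^\lambda=\sum_k\frac{A_k}{c_k+\lambda}.
\]
Since $\sum_\lambda\lambda/(s+\lambda)^2\lesssim1/s$, we have
\begin{equation}\label{eq:levels}
\sum_\lambda\lambda\big(\|H^\lambda\|_2^2+\|G^\lambda\|_2^2\big)<\infty .
\end{equation}
We use two elementary facts. First, $\sum_\ell\ell^{-2}\one_{\{\ell s>1\}}\le2s^2$ for $s\ge0$. Second, if $\gap_\eta(a,b)>0$, there is a $\lambda$ with $\lambda<\gap_\eta(a,b)\le2\lambda$, and for it some $|\log(a_i+\lambda)-\log(b_i+\lambda)|$ exceeds $\eta$.

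\emph{Step 1. Space.} Let $\mathcal M_y$ be the one-dimensional maximal operator in the direction $y$. It is bounded on $L^2$, uniformly in $y$. Between $x$ and $x+\ell y$, the function $\log(c_i+\lambda)$ changes by at most $\ell|y|\mathcal M_yH^\lambda(t,x)$. Thus
\[
\gap_\eta\big(c(t,x+\ell y),c(t,x)\big)\le2\sum_\lambda\lambda\one_{\{\ell|y|\mathcal M_yH^\lambda(t,x)>\eta\}}.
\]
Summing over $\ell$ and using \eqref{eq:levels} gives $\sum_\ell\ell^{-2}O_\eta(0,\ell y)\le C_\eta|y|^2$.

\emph{Step 2. Projected spatial averages.} Let $\chi_\ell$ be a standard mollifier in $x$, supported in the ball of radius $\ell$. Put $\wh c=\wh c_\ell=\Psi(x,Q\chi_\ell*c)$. By Step 1, convexity of $\gap_\eta$, and Lemma \ref{le:geo}(c), the family $\gap_\eta(\wh c_\ell,c)$ is negligible for every $\eta>0$. Define
\[
\pi_{k,\ell}(t,x)=\avg_{|y|<\ell}\one_{\{c_k(t,x)>2\wh c_k(t,x+y)\}}.
\]
If $a_k>2b_k$, then $a_k\le2\gap_{\log(3/2)}(a,b)$. Hence \eqref{eq:tri} and Step 1 show that $(c_k\pi_{k,\ell})_\ell$ is negligible.

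\emph{Step 3. Time.} By \eqref{eq:weakCE}, $\partial_tQ\chi_\ell*c=Qv$ with
\[
|v_k(t,x)|\lesssim\avg_{|x'-x|<\ell}\Big(\ell^{-1}A_k+\sum_{r:\,k\in I_r}|j_r|\one_{\{|j_r|>c_k/\ell\}}\Big)(t,x').
\]
We split the term with $A_k$ according to whether or not $c_k(t,x')\le2\wh c_k(t,x)$. This gives
\[
\sum_k\frac{|v_k(t,x)|}{\wh c_k(t,x)+\lambda}\lesssim\frac1\ell\avg_{|x'-x|<\ell}G^\lambda(t,x')+\frac{f_\ell(t,x)}\lambda ,
\]
where $f_\ell\ge0$ is independent of $\lambda$ and
\[
\|f_\ell\|_1=\sum_k\int_{\mathbb T}\Big(\ell^{-1}A_k\pi_{k,\ell}+\sum_{r:\,k\in I_r}|j_r|\one_{\{|j_r|>c_k/\ell\}}\Big).
\]
By \eqref{eq:LlogL}, \eqref{eq:tails}, and \eqref{eq:sum}, we have $\sum_\ell\|f_\ell\|_1<\infty$.

Let $\mathcal M$ be the maximal operator over parabolic cylinders, which is bounded on $L^2$. Let $0\le\tau\le\ell^2$. By Lemma \ref{le:geo}(b), $\log(\wh c_i+\lambda)$ changes between $t$ and $t+\tau$ by at most $C\ell\mathcal MG^\lambda(t,x)+C\lambda^{-1}\int_t^{t+\ell^2}f_\ell(s,x)\dd s$. If this exceeds $\eta$, one of the two terms exceeds $\eta/2$. Therefore
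\[
\gap_\eta\big(\wh c(t+\tau,x),\wh c(t,x)\big)\le2\sum_\lambda\lambda\one_{\{2C\ell\mathcal MG^\lambda(t,x)>\eta\}}+\frac{4C}\eta\int_t^{t+\ell^2}f_\ell(s,x)\dd s .
\]
The right-hand side does not depend on $\tau$. It is negligible by \eqref{eq:levels} and the summability of $\|f_\ell\|_1$. Step 2 and \eqref{eq:tri} now give $\sum_\ell\ell^{-2}\sup_{|\tau|\le\ell^2}O_{3\eta}(\tau,0)<\infty$. Since $O_{3\eta}$ is bounded, the sum stays finite when extended to all $\ell\in2^\Z$. For general $\tau$, take the least integer $k\ge0$ with $|\tau|\le4^k$ and replace $\ell$ by $2^k\ell$. This gives the bound $C_\eta(1+|\tau|)$.
\end{proof}

\subsection{Construction of the recovery sequence}

Theorem \ref{th:Gamma}(iii) follows from the next result, applied to almost optimal fluxes, and a diagonal argument. The use of generic shifts to avoid the singular set of a projection goes back to \cite{HaL87}. The role of the logarithm resembles that in Zhikov's condition against the Lavrentiev phenomenon \cite{Zhi95}.

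\begin{thm}[Density in energy]\label{th:approx}
In the setting of Section \ref{su:square}, with $\Omega=(0,1)^d$, there is a sequence of $0$-admissible triples $(\wt c,\wt J,\wt\jmath)$ with bounded energies and the following properties. Each $\wt c$ is Lipschitz with values in a compact subset of $\bC_+$, its fluxes are bounded, and
\begin{equation}\label{eq:const}
\limsup_{\eps\to0}\fD_\eps(\wt c)\le\int_{\Omega_T}\fd_0(\wt c,\wt J,\wt\jmath).
\end{equation}
Along the sequence, $\wt c\to c$ in $L^p$, $(\wt g,\wt h)\to(g,h)$ in $L^2$, and
\[
\wt\jmath_r\to j_r,\qquad S_r(x,\wt c)\to S_r(x,c),\qquad\sC(\wt\jmath_r|m_r(\wt c))\to\sC(j_r|m_r(c))\qquad\text{in }L^1.
\]
\end{thm}

\begin{proof}
\emph{Step 0. Constants.} Take $L$ and $W$ from Lemma \ref{le:geo}, and fix $\eta>0$ with $(4L+2)\eta\le\frac12$. There are $\theta\in[1,2]^n$ and $\theta_0>0$ such that
\begin{equation}\label{eq:gen1}
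\Big|\sum_{k\in\Sigma}w_k\theta_k\Big|\ge2\theta_0\qquad\text{for all }w\in W\text{ and }\emptyset\ne\Sigma\subset\supp w,
\end{equation}
since only finitely many hyperplanes have to be avoided. After decreasing $\theta_0$, the following also holds. For every $a\in\bC_+$ there is $s\in[0,\eta/4]^n$ with
\begin{equation}\label{eq:gen2}
\Big|w\cdot a\pm\sum_kw_ks_ka_k\Big|\ge2\theta_0[a]_w\qquad\text{for all }w\in W\text{ and both signs.}
\end{equation}
Indeed, let $i\in\supp w$ satisfy $a_i=[a]_w$. With the sign and the other coordinates of $s$ fixed, \eqref{eq:gen2} fails only for $s_i$ in an interval of length $4\theta_0/|w_i|$. For small $\theta_0$, independent of $a$, these exceptional sets cannot cover the cube.

\emph{Step 1. Mollification and cells.} Let $\omega(z)$ be the probability density on $\R^{1+d}$ proportional to $\exp(-\sqrt{1+|z|^2})$. Let $\omega_\ell(t,x)=\ell^{-d-2}\omega(t/\ell^2,x/\ell)$. We write $f^\ell=\omega_\ell*f$, with the exception
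\[
c^\ell=\omega_\ell*c+\ell^3(1,\dots,1).
\]
Then $(c^\ell,J^\ell,j^\ell)$ satisfies \eqref{eq:weakCE}, and by symmetry $J^\ell$ has no flux through $\partial\Omega$. Also $\ell^3\le c_k^\ell\lesssim\ell^{-d-2}$. The function $e_k=4|\nabla\sqrt{c_k}|^2+|g_k|^2$ is integrable and vanishes a.e.\ on $\{c_k=0\}$. Jensen's inequality gives
\begin{equation}\label{eq:Jensen}
\frac{|\nabla c_k^\ell|^2+|J_k^\ell|^2}{c_k^\ell}\le e_k^\ell,\qquad\sC(j_r^\ell|c_k^\ell)\le\sC(j_r|c_k)^\ell,\qquad\sC(j_r^\ell|1)\le\sC(j_r|1)^\ell .
\end{equation}
By Proposition \ref{pr:osc} and convexity, the family $o_\ell=\gap_\eta(c^\ell,c)$ is negligible.

Tile $\Omega_T$ by cells $K$ of duration $T\ell^2/N$ and spatial side $\ell/N$, where $N$ is a large integer. Each cell is the image of $[0,1]^{1+d}$ under a translation and a diagonal scaling; we call the resulting coordinates \emph{cell coordinates}. Since $|\nabla_z\omega|\le\omega$, for $f\ge0$ the derivatives of $f^\ell$ in cell coordinates are bounded by $Cf^\ell/N$, with $C=C(T,d)$. The same holds for $c_k^\ell$. We fix $N$, independently of $\ell$, so large that:
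\begin{itemize}
\item each $c_k^\ell$, and each $f^\ell$ with $f\ge0$, varies by at most a factor $\mathrm e^\eta$ on a cell;
\item for $w\in W$ and any $z\in K$, the oscillation of $w\cdot c^\ell$ on $K$ and its derivatives in cell coordinates are at most $\theta_0[c^\ell(z)]_w$.
\end{itemize}
We only consider $\ell$ so small that each $c_k^*$ also varies by at most a factor $\mathrm e^\eta$ on a cell.

\emph{Step 2. Bad species and the choice of scales.} In each cell choose a point $z_K=(t_K,x_K)$ with $c(z_K)\in\Msl(x_K)$ and $o_K:=o_\ell(z_K)\le\avg_Ko_\ell$. Put $a=c^\ell(z_K)$. We call species $k$ \emph{bad} in $K$ if $a_k<2o_K$, and \emph{good} otherwise. Let $B_k=B_{k,\ell}$ be the union of the cells in which $k$ is bad. Then $\int_{B_k}c_k^\ell\le4\|o_\ell\|_1$. Since $\omega$ is even, \eqref{eq:sum} applies with $\pi_\ell=\omega_\ell*\one_{B_k}$. It shows that
\[
\mu_\ell=\sum_k\int_{B_k}\Big(\ell^{-2}c_k^\ell+\ell^{-1}|J_k|^\ell+\sum_{r:\,k\in I_r}|j_r|^\ell\Big)
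\]
is summable over $\ell$. On the other hand, $\sum_\ell1/\log(2/\ell)=\infty$. So we can restrict to a subsequence of scales with
\begin{equation}\label{eq:scales}
\mu_\ell\log(2/\ell)\to0 .
\end{equation}
We also have $\int_{B_k}c_k\to0$. Hence $\one_{B_k}\to0$ in measure on $\{c_k>0\}$, and
\begin{equation}\label{eq:badE}
\int_{B_k}e_k^\ell\le\|e_k^\ell-e_k\|_1+\int_{B_k}e_k\to0 .
\end{equation}

\emph{Step 3. The perturbation.} Consider a cell with at least one bad species, and set
\[
F=F_K=\sum_{k\text{ bad}}\big(a_k+\ell\,|J_k|^\ell(z_K)\big).
\]
Then $\sum_K|K|F_K\ell^{-2}\lesssim\mu_\ell$. In cell coordinates $(\tau,y)$, let $\varrho$ be the distance to the union of the boundary of the unit cube and the plane $\{y_1=\frac12\}$. Choose $s$ as in \eqref{eq:gen2}, and define
\[
\sigma_k=\operatorname{sign}(y_1-\tfrac12)\,\min\{s_ka_k,\ \theta_kF\varrho\}\qquad\text{for bad }k.
\]
For good species, in any cell, put $\sigma_k=0$. Then $\sigma$ is Lipschitz on $\Omega_T$ and vanishes on all cell boundaries.

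Let $Y_k$ be the vector field in the direction $x_1$ given by $-\int\partial_t\sigma_k\dd x_1$, with the integral starting at the left face of the cell. As $\sigma_k$ is odd about $y_1=\frac12$, the field also vanishes at the right face. Thus $\partial_t\sigma+\dv Y=0$ in $\Omega_T$, with no flux through $\partial\Omega$. For bad $k$ we have on $K$
\begin{equation}\label{eq:layer}
|\nabla\sigma_k|+|Y_k|\lesssim\frac F\ell\one_{\{\varrho\le a_k/F\}},\qquad|\nabla c_k^\ell|+|J_k^\ell|\lesssim\frac F\ell,\qquad|\{\varrho\le a_k/F\}|\lesssim|K|\frac{a_k}F .
\end{equation}
For the support of $Y_k$, note that $\partial_t\sigma_k\ne0$ requires $\min\{\tau,1-\tau\}\le a_k/F$. We now set
\[
b=c^\ell+\sigma,\qquad\wt c=\Psi(x,Qb),\qquad\wt\jmath=j^\ell .
\]
Since $s_k\le\eta/4$, we have $|\log(b_k/c_k^\ell)|\le\eta$. The function $\wt c$ is Lipschitz, and $(\wt c,J^\ell+Y,\wt\jmath)$ satisfies \eqref{eq:weakCE}.

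By Lemma \ref{le:geo}(a) and $\|\sigma\|_1\lesssim\ell^2\mu_\ell$, we have $\wt c\to c$ in $L^1$. Moreover, $|\wt c|\lesssim1+|c^\ell|$. This gives $\wt c\to c$ in $L^p$ and, by Jensen's inequality, bounded energies. By (G$_p$), $S_r(x,\wt c)\to S_r(x,c)$ in $L^1$.

\emph{Step 4. Lower bounds for $\wt c$.} We claim that on $K$, for some fixed exponent $L'$,
\begin{equation}\label{eq:lower}
\wt c_k\gtrsim\ell^{L'}\ \text{ for all }k,\qquad[\wt c]_w\gtrsim|w\cdot b|\ \text{ for }w\in W,\qquad\wt c_k\ge a_k/4\ \text{ for good }k.
\end{equation}
The first bound follows from Lemma \ref{le:geo}(d). The second holds because $w\cdot\wt c=w\cdot b$. For the third, let $z=(t,x)\in K$ and $c'=c(z_K)c_*(x)/c_*(x_K)\in\Msl(x)$. Applying \eqref{eq:tri} along the chain $b(z)$, $c^\ell(z)$, $a$, $c(z_K)$, $c'$ gives
\[
\gap_{4\eta}(b(z),c')\le o_K,\qquad\gap_{2\eta}(a,c')\le o_K .
\]
Lemma \ref{le:geo}(c) and \eqref{eq:tri} yield $\gap_{1/2}(\wt c(z),a)\le o_K$. Hence $a_k+o_K\le2(\wt c_k+o_K)$. For $a_k\ge2o_K$ this is the claim.

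\emph{Step 5. The cost of the bad species.} Let $v$ be either $\nabla b$ or $J^\ell+Y$, so that $v_k\in\R^d$ for each species. In each cell, split $v=v^{\rm g}+v^{\rm b}$ into its good and bad components. We show that
\begin{equation}\label{eq:key}
\int_K\frac{|w\cdot v^{\rm b}|^2}{[\wt c]_w}\lesssim\sum_{k\text{ bad}}\int_Ke_k^\ell+|K|\frac F{\ell^2}\log\frac2\ell\qquad\text{for }w\in W.
\end{equation}
By \eqref{eq:Jensen} and \eqref{eq:layer}, the integral of $\sum_{k\text{ bad}}|v_k|^2/a_k$ over $K$ satisfies this bound, even without the logarithm. This settles every part of $K$ on which $[\wt c]_w\gtrsim a_k$ for all bad $k\in\supp w$. If $\supp w$ contains a good species, this is all of $K$, by \eqref{eq:lower}.

So assume that all species in $\supp w$ are bad. Then $[a]_w\le F$. At each point of $K$ let
\[
\Sigma=\{k\in\supp w:\ \theta_kF\varrho<s_ka_k\}.
\]
Where $\Sigma=\emptyset$, we have $w\cdot\sigma=\pm\sum_kw_ks_ka_k$. By \eqref{eq:gen2} and the choice of $N$, $|w\cdot b|\ge\theta_0[a]_w$ there. By \eqref{eq:lower}, this part is settled as well.

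Up to a null set, the rest of the cell is a union of convex polytopes whose number is bounded in terms of $n$ and $d$. On each of them, $\Sigma\ne\emptyset$ and $\operatorname{sign}(y_1-\frac12)$ are constant, and $\varrho$ is a constant plus or minus one cell coordinate. By \eqref{eq:gen1}, the derivative of $w\cdot\sigma$ with respect to this coordinate is constant and has modulus at least $2\theta_0F$. The derivative of $w\cdot c^\ell$ has modulus at most $\theta_0F$. So $w\cdot b$ is monotone on each segment in that direction, with slope at least $\theta_0F$ in modulus. Using $w\cdot b$ as the integration variable, together with \eqref{eq:layer} and \eqref{eq:lower}, we find
\[
\int_{K\cap\{\Sigma\ne\emptyset\}}\frac{|w\cdot v^{\rm b}|^2}{[\wt c]_w}\lesssim\frac{F^2}{\ell^2}\,\frac{|K|}F\int_{|\zeta|\le C\ell^{-d-2}}\frac{\mathrm d\zeta}{|\zeta|+\ell^{L'}}\lesssim|K|\frac F{\ell^2}\log\frac2\ell .
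\]
This proves \eqref{eq:key}. We sum over the cells and use Lemma \ref{le:geo}(e), \eqref{eq:scales}, and \eqref{eq:badE}. The result is
\begin{equation}\label{eq:bad0}
\frac{P(\wt c)v^{\rm b}}{\sqrt{\wt c}}\to0\quad\text{in }L^2(\Omega_T).
\end{equation}

\emph{Step 6. The diffusion terms.} By \eqref{eq:Jensen} and \eqref{eq:lower}, $|v_k^{\rm g}|^2/\wt c_k\lesssim e_k^\ell$. This majorant converges in $L^1$, and its limit vanishes on $\{c_k=0\}$. On $\{c_k>0\}$, the function $v_k^{\rm g}/\sqrt{\wt c_k}$ converges in measure, to $2\nabla\sqrt{c_k}$ if $v=\nabla b$ and to $g_k$ if $v=J^\ell+Y$. Hence it converges in $L^2(\Omega_T)$.

Let $X$ and $\wt J$ denote the field $v^{\rm g}+P(\wt c)v^{\rm b}$ in these two cases. By \eqref{eq:bad0},
\[
QX=Q\nabla\wt c,\quad\frac X{\sqrt{\wt c}}\to2\nabla\sqrt c,\qquad Q\wt J=Q(J^\ell+Y),\quad\wt g=\frac{\wt J}{\sqrt{\wt c}}\to g,
\]
with convergence in $L^2$. Since $\nabla\log\wt u$ takes values in $\Gamma^\perp\otimes\R^d$, the field $\sqrt{\wt c}\,\wt h=\wt c\,\nabla\log\wt u$ has the least weighted norm among all fields with the same image under $Q$. One such field is $X-\wt c\,\nabla\log c_*$. Therefore
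\[
\limsup\|\wt h\|_2\le\|2\nabla\sqrt c-\sqrt c\,\nabla\log c_*\|_2=\|h\|_2 .
\]
As $\sqrt{\wt c}\to\sqrt c$ in $L^2$, we also have $\wt h\rightharpoonup h$. Thus $\wt h\to h$ strongly.

\emph{Step 7. The slow reaction fluxes.} We have $\log_+(1/m_r(\wt c))\lesssim1+\sum_{k\in I_r}\log_+(1/\wt c_k)$ and $\log_+(1/\wt c_k)\le\log(1+|j|/\wt c_k)+\log_+(1/|j|)$ for $j\neq0$. By \eqref{eq:C1},
\[
\sC(j_r^\ell|m_r(\wt c))\lesssim|j_r^\ell|\big(1+\big|\log|j_r^\ell|\big|\big)+\sum_{k\in I_r}\sC(j_r^\ell|\wt c_k).
\]
By \eqref{eq:lower}, the ratio $c_k^\ell/\wt c_k$ is bounded outside $B_k$, and bounded by a power of $2/\ell$ on $B_k$. So \eqref{eq:C1} and \eqref{eq:Jensen} give
\[
\sC(j_r^\ell|\wt c_k)\lesssim\sC(j_r|c_k)^\ell+\log(2/\ell)\,|j_r|^\ell\one_{B_k}.
\]
By \eqref{eq:LlogL}, \eqref{eq:Jensen}, and \eqref{eq:scales}, the resulting majorant of $\sC(j_r^\ell|m_r(\wt c))$ converges in $L^1$. Its limit vanishes on $\{j_r=0\}$, which contains $\{m_r(c)=0\}$. On $\{m_r(c)>0\}$ we have convergence in measure by continuity. Hence $\sC(j_r^\ell|m_r(\wt c))\to\sC(j_r|m_r(c))$ in $L^1$.

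\emph{Step 8. The fast fluxes.} Fix $\ell$. As in \cite{Ste21}, it remains to reconstruct the fast reaction fluxes. The triple $(\wt c,\wt J,\wt\jmath)$ satisfies \eqref{eq:weakCE}, with $\wt c$ Lipschitz and bounded fluxes. So it is $0$-admissible by the ordinary chain rule.

The field $\wt J-J^\ell-Y$ takes values in $\Gamma\otimes\R^d$. Approximate it in $L^2$ by $Z\in C_c^\infty(\Omega_T;\Gamma\otimes\R^d)$, and put $J'=J^\ell+Y+Z$. Then $\partial_t\wt c+\dv J'-\sum_{r\in R_\slow}\wt\jmath_r\gamma^r$ is bounded and takes values in $\Gamma$. We can write it as $\sum_{r\in R_\fast}\wt\jmath_r\gamma^r$ with bounded functions $\wt\jmath_r$. This defines a triple that is $\eps$-admissible for every $\eps$. For $r\in R_\fast$ we have $S_r(x,\wt c)=0$ and, by \eqref{eq:C1},
\[
\sC(\wt\jmath_r|m_r(\wt c)/\eps)\le2\eps\,\wt\jmath_r^{\,2}/m_r(\wt c)\to0\quad\text{uniformly.}
\]
Let first $\eps\to0$ and then $J'\to\wt J$ in $L^2$. Since $\wt c$ is bounded away from $0$, this gives \eqref{eq:const}.
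\end{proof}

\end{document}
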